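\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dt}{\delta_t}
\newcommand{\eps}{\varepsilon}

\title[Sublinear consumption and measure data]{A convergent time scheme for a chemotaxis-fluid model: sublinear consumption and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Keller--Segel--Navier--Stokes system with consumption term $n^sc$ in a bounded three-dimensional domain. For every $s>2/3$, in convex or $C^{1,1}$ domains, a backward Euler scheme without truncations is shown to converge, along subsequences, to global weak solutions. The initial cell density may be any finite measure and the initial signal any bounded function, with no smallness condition. The discrete solutions and their limits approach the constant equilibrium exponentially, uniformly in the time step. A convergent scheme was previously known for $s>1$, with initial density in $L^s$ and initial signal in $H^1\cap L^\infty$. Under an explicit bound on the initial signal, our conclusions hold for every $s>0$ in every Lipschitz domain. The case of a large signal with $s\le 2/3$ is left open.
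\end{abstract}

\maketitle

\section{Introduction}

This paper concerns cells that swim in an incompressible fluid towards a chemical which they consume. The cell density $n\ge0$, the chemical concentration $c\ge0$, the velocity $u$ and the pressure $P$ satisfy
\begin{equation}\label{sys}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\\
&c_t+u\cdot\nabla c=\Delta c-n^sc,\\
&u_t+u\cdot\nabla u+\nabla P=\Delta u+n\nabla\Phi,\qquad \nabla\cdot u=0,\\
&\partial_\eta n|_\Gamma=\partial_\eta c|_\Gamma=0,\quad u|_\Gamma=0,\qquad (n,c,u)|_{t=0}=(n^0,c^0,u^0),
\end{aligned}\right.
\end{equation}
in a bounded domain $\Omega\subset\mathbb R^3$ with boundary $\Gamma$ and outer normal $\eta$. The potential $\Phi\in W^{1,\infty}(\Omega)$ is given, and $s>0$. Models of this type go back to \cite{Tuval}.

Most of the literature treats $s=1$. Global weak solutions in convex three-dimensional domains were constructed in \cite{W16}, and their eventual smoothness and stabilization were proved in \cite{W17}. Suitable weak solutions in a half-space are studied in \cite{CY}. Large-data regularity has recently been obtained for Stokes coupling in $\mathbb R^3$ \cite{SWY1} and for the system without fluid in smooth bounded domains \cite{SWY2}. Measure-valued initial densities were treated in \cite{He}, without fluid and for a small initial signal.

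For the rate $n^s$ with $s\ge1$ and no fluid, weak solutions were found in \cite{CG} and a convergent time scheme in \cite{GC}. The work closest to ours is that of Barbosa, Guill\'en-Gonz\'alez and Planas \cite{BGP}. They prove that a truncated scheme for the unknowns $(n,\sqrt{c+\alpha^2},u)$ converges to a weak solution of \eqref{sys} that is bounded uniformly in time. They assume
\[
s>1,\qquad n^0\in L^s,\qquad c^0\in H^1\cap L^\infty,
\]
together with two hypotheses on the domain which hold when $\Gamma$ is $C^{1,1}$. We know of no existence result for \eqref{sys} with $s<1$.

We improve the theorem of \cite{BGP} in the following respects.
\begin{enumerate}
\item[(i)] The range of exponents becomes $s>2/3$, for data of any size. Under an explicit bound on $\norm{c^0}_{L^\infty}$, all $s>0$ and all Lipschitz domains are admitted.
\item[(ii)] The density $n^0$ is only a finite measure and $c^0$ is only bounded.
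\item[(iii)] Boundedness in time is strengthened to exponential convergence to equilibrium, which already holds for the discrete solutions.
\item[(iv)] The scheme uses the original unknowns, and its only parameter is the time step.
\end{enumerate}

The cancellation between a cell entropy and the Fisher information of the signal is classical \cite{DLM,W12}, and its form with a shifted signal is taken from \cite{CG,BGP}. With our data this energy is infinite at $t=0$, so it has to be weighted by a power of time. The fluid equation tolerates only powers $t^\beta$ with $\beta<3s-2$, whereas the usual Fisher information of a bounded signal calls for $\beta>1$. The new ingredient is the functional
\[
\int_\Omega\frac{|\nabla(c-h)|^2}{c+1/s},
\]
where $h$ is the heat flow of $c^0$. It vanishes initially, retains the cancellation, and for $s\le1$ allows every $\beta>0$. It is also jointly convex in $(c,h)$, so it is compatible with implicit time stepping. A second functional, $\int n^p\cos^{1-p}(\omega c+\vartheta)$ with $p<1$, controls the consumption term down to $t=0$. It is a concave version of the weighted functionals used with $p>1$ in \cite{Tao,BK,SWY2}.

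Section \ref{s2} states the theorem and the scheme, and Section \ref{s3} collects auxiliary facts. The scheme is solved in Section \ref{s4}. The energy inequalities are derived in Section \ref{s5}. In Section \ref{s6} we close the estimates, prove the decay and pass to the limit.

\section{Main Theorem and time discrete scheme}\label{s2}

Throughout, $\Omega\subset\mathbb R^3$ is a bounded connected Lipschitz domain. We write $\norm{\cdot}_p$ for the norm of $L^p=L^p(\Omega)$, $\int$ for $\int_\Omega$, and $\iint$ for the integral over $(0,\infty)\times\Omega$. The spaces $H$ and $V$ are the closures in $L^2$ and $H^1_0$ of the divergence-free fields in $C_c^\infty(\Omega)^3$. The data satisfy
\begin{equation}\label{data}
n^0\ge 0\text{ is a Borel measure on }\Omega,\quad 0<n^0(\Omega)<\infty,\qquad 0\le c^0\in L^\infty,\qquad u^0\in H.
\end{equation}
We set $M=n^0(\Omega)$, $\bar n=M/|\Omega|$ and $A=\norm{c^0}_\infty$.

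\begin{definition}[Weak solution]\label{def}
We call $(n,c,u)$ a weak solution of \eqref{sys} if, for all $0<\tau<T<\infty$:
\begin{itemize}
\item $n\ge0$ and $0\le c\le A$ a.e., and $\int n(t)=M$ for a.e.\ $t>0$;
\item $n\in L^2(0,T;L^{6/5})\cap L^1(\tau,T;W^{1,1})$, $\nabla c\in L^2(0,\infty;L^2)$ and $u\in L^\infty(0,\infty;H)\cap L^2(0,T;V)$;
\item $n\nabla c$ and $n^sc$ belong to $L^1((0,T)\times\Omega)$;
\item $\operatorname{ess\,lim}_{t\to0}\int n(t)\zeta=\int\zeta\,dn^0$ for every $\zeta\in C(\overline\Omega)$;
\item for all $\phi\in C_c^\infty((0,\infty)\times\overline\Omega)$, $\chi\in C_c^\infty([0,\infty)\times\overline\Omega)$ and divergence-free $\varphi\in C_c^\infty([0,\infty)\times\Omega)^3$,
\begin{align*}
\iint\big(-n\phi_t+(\nabla n-n\nabla c-nu)\cdot\nabla\phi\big)&=0,\\
\iint\big(-c\chi_t+(\nabla c-cu)\cdot\nabla\chi+n^sc\,\chi\big)&=\int c^0\chi(0),\\
\iint\big(-u\cdot\varphi_t+(\nabla u-u\otimes u):\nabla\varphi-n\nabla\Phi\cdot\varphi\big)&=\int u^0\cdot\varphi(0).
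\end{align*}
\end{itemize}
\end{definition}

In the next statement, $(n_k,c_k,u_k)$ is any piecewise constant solution of the scheme \eqref{scheme} below, with time step $k$.

\begin{theorem}\label{main}
Assume \eqref{data}, $\Phi\in W^{1,\infty}$, and one of the following:
\begin{enumerate}
\item[(A)] $s>2/3$, and $\Omega$ is convex or of class $C^{1,1}$;
\item[(B)] $s>0$ and $A<\pi\sqrt{3/2}$, or $0<s<2/3$ and $A<\pi\sqrt6$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] The scheme has a solution for every $k\in(0,1]$.
\item[(b)] There are $C,\lambda>0$, independent of $k$, such that
\begin{equation}\label{decay}
\norm{n_k(t)-\bar n}_1+\norm{c_k(t)}_2+\norm{u_k(t)}_2\le Ce^{-\lambda t}\qquad\text{for all }t>0 .
\end{equation}
\item[(c)] Every sequence of discrete solutions with $k\to0$ has a subsequence for which
\[
(n_k-n,\,c_k-c,\,u_k-u)\to0\quad\text{in }L^1(0,\infty;L^1)\times L^2(0,\infty;L^2)\times L^2(0,\infty;H),
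\]
where $(n,c,u)$ is a weak solution of \eqref{sys} satisfying \eqref{decay} for a.e.\ $t$.
\item[(d)] In case \textup{(A)}, for every $\tau>0$ there is $C_\tau$ such that, for a.e.\ $t>\tau$,
\begin{equation}\label{reg}
\int n(t)^s+\norm{c(t)}_{H^1}^2+\int_t^{t+1}\Big(\norm{\nabla n^{s/2}}_2^2+\norm{n^{s/2}\nabla c}_2^2+\norm{c}_{H^2}^2+\norm{\nabla c}_4^4\Big)\le C_\tau .
\end{equation}
One may take $\tau=0$ if $s>1$, $c^0\in H^1$, and the starting densities $n^0_k$ are bounded in $L^s$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the data of \cite{BGP}, estimate \eqref{reg} with $\tau=0$ gives the regularity obtained there. Indeed, $n\in L^{5s/3}_{loc}$ by interpolation. For $s<2$, H\"older's inequality then gives $\nabla n,\,n\nabla c\in L^{5s/(s+3)}_{loc}$. For $s\ge2$ both fluxes are in $L^2_{loc}$, by \eqref{reg} where $n\ge1$ and by Lemma \ref{concave}(i) where $n\le1$.
\end{remark}

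\begin{remark}[What is not proved]
The natural full statement would cover all $s>0$ with no bound on $c^0$, and we do not reach it. If a fixed mass is concentrated at scale $r$, then $\norm{n}_{6/5}^2$, which bounds the work of buoyancy, is of order $r^{-1}$. The dissipation $\norm{\nabla n^{s/2}}_2^2$ is of order $r^{1-3s}$, so it dominates exactly when $s>2/3$. This explains the threshold of our method; it is not a nonexistence result. Large signals in general Lipschitz domains are not treated either, and uniqueness is not claimed.
\end{remark}

\subsection{Definition of the time discrete scheme}

For $k\in(0,1]$ let $t_i=ik$, $I_i=(t_{i-1},t_i]$ and $\dt f^i=(f^i-f^{i-1})/k$. The scheme starts from $(n^0_k,c^0,u^0_k)$, where $u_k^0\in V$ and
\begin{equation}\label{init}
\begin{gathered}
\operatorname{ess\,inf}n^0_k>0,\qquad \int n^0_k=M,\qquad k^{3/2}\norm{n^0_k}_\infty+k\norm{\nabla u^0_k}_2^2+\norm{u^0_k}_2^2\le C,\\
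\int n^0_k\zeta\to\int\zeta\,dn^0\quad(\zeta\in C(\overline\Omega)),\qquad u^0_k\to u^0\text{ in }H\qquad\text{as }k\to0.
\end{gathered}
\end{equation}
For example, let $e^{t\Delta}$ be the Neumann heat semigroup and $S$ the Stokes operator, and take $n^0_k=(1-\frac k2)e^{k\Delta}n^0+\frac k2\bar n$ and $u^0_k=(I+kS)^{-1}u^0$. These $n^0_k$ are bounded in $L^s$ when $n^0\in L^s$ and $s>1$. Inside the scheme, the index $0$ refers to the starting values.

For $i\ge1$ we look for $n^i,c^i\in H^1\cap L^\infty$ with $\operatorname{ess\,inf}n^i>0$, and $u^i\in V$, such that
\begin{equation}\label{scheme}
\left\{\begin{aligned}
&\dt n^i+u^{i-1}\cdot\nabla n^i-\Delta n^i+\nabla\cdot(n^i\nabla c^i)=0,\\
&\dt c^i+u^{i-1}\cdot\nabla c^i-\Delta c^i+(n^i)^sc^i=0,\\
&\dt u^i+u^{i-1}\cdot\nabla u^i-\Delta u^i+\nabla P^i=n^i\nabla\Phi .
\end{aligned}\right.
\end{equation}
The equations are meant in variational form, with test functions in $H^1\times H^1\times V$. The fluid step is linear and is solved after the first two equations. On $I_i$ we set $(n_k,c_k,u_k)=(n^i,c^i,u^i)$ and $\hat u_k=u^{i-1}$. Other sequences are identified with step functions in the same way.

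\section{Preliminary Results}\label{s3}

Except in Section \ref{s4}, the positive constants $C,\kappa,\lambda$ do not depend on $k$, on $i$, or on the chosen discrete solution. The regularity of $\Omega$ in case (A) enters only through the following known facts.

\begin{lemma}\label{domain}
Let $\Omega$ be convex or $C^{1,1}$, and let $H^2_N=\{f\in H^2:\partial_\eta f|_\Gamma=0\}$.
\begin{enumerate}
\item[(i)] $I-\Delta$ is an isomorphism from $H^2_N$ onto $L^2$.
\item[(ii)] If $\xi\in H^1(\Omega)^3$ and $\xi\cdot\eta=0$ on $\Gamma$, then
$\int\sum_{j,l}\partial_j\xi_l\,\partial_l\xi_j\le\int(\nabla\cdot\xi)^2+C\int_\Gamma|\xi|^2$.
\item[(iii)] $\norm{\nabla e^{t\Delta}f}_\infty\le C(1+t^{-1/2})\norm{f}_\infty$ for all $t>0$.
\end{enumerate}
\end{lemma}

For (i) see \cite[Chapters 2 and 3]{Gr}. Since $\sum\partial_j\xi_l\partial_l\xi_j=|\nabla\xi|^2-|\operatorname{curl}\xi|^2$, (ii) is the Gaffney inequality; see \cite[Section 2]{ABDG} and \cite[Section 3.1]{Gr}. For convex or $C^2$ domains, (iii) is proved in \cite{WY}. For $C^{1,1}$ domains it is the local gradient estimate for the conormal problem \cite{Li}, applied on cylinders of radius comparable to $\min\{\sqrt t,1\}$.

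\begin{lemma}\label{GN}
Let $p>1/3$, $n\ge0$, $\int n=M$ and $n^{p/2}\in H^1$. For $1\le r\le3p$,
\[
\int n^r\le C\big(1+\norm{\nabla n^{p/2}}_2^2\big)^{\frac{3(r-1)}{3p-1}} .
\]
In particular, with $Z=1+\norm{\nabla n^{p/2}}_2^2$, one has $\int n^{p+2/3}\le CZ$ and, if $p\ge2/5$, $\norm{n}_{6/5}^2\le CZ^{1/(3p-1)}$.
\end{lemma}

\begin{proof}
The Sobolev--Poincar\'e inequality $\norm{f}_6\le C(\norm{\nabla f}_2+\norm{f}_{2/p})$ for $f=n^{p/2}$ gives $\int n^{3p}\le CZ^3$. Now interpolate between $L^1$ and $L^{3p}$.
\end{proof}

\begin{lemma}\label{gron}
Let $y_i,f_i\ge0$ satisfy $\dt y_i+\kappa y_i\le f_i$ for $i>j$, where $t_j\le2$. Suppose $\int_t^{t+1}f\le Ke^{-\lambda t}$ for $t\ge t_j$, with $0\le\lambda<\log(1+\kappa)$. Then $y_i\le C(\kappa,\lambda)(y_j+K)e^{-\lambda t_i}$ for $i\ge j$.
\end{lemma}

\begin{proof}
As $k\le1$, we have $1+\kappa k\ge(1+\kappa)^k$. Iteration gives
\[
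y_i\le(1+\kappa)^{t_j-t_i}y_j+\int_{t_j}^{t_i}(1+\kappa)^{t-t_i}f(t)\,dt .
\]
Split the integral into intervals of length at most one.
\end{proof}

The last lemma is a special case of \cite[Theorem 5]{Si}.

\begin{lemma}\label{simon}
Let $X\subset B\subset Y$ be Banach spaces, with the first embedding compact, and let $I$ be a bounded interval. A family that is bounded in $L^1(I;X)$ and has uniformly bounded total variation in $Y$ is relatively compact in $L^1(I;B)$.
\end{lemma}

\section{Existence of solutions for the time discrete scheme}\label{s4}

The following proposition gives Theorem \ref{main}(a) by induction.

\begin{prop}\label{exist}
Let $s>0$, $n^{i-1}\in L^\infty$, $n^{i-1}\ge\delta>0$, $\int n^{i-1}=M$, $0\le c^{i-1}\le A$ and $u^{i-1}\in V$. Then \eqref{scheme} has a solution. Every solution satisfies $\int n^i=M$ and $0\le c^i\le A$. In case \textup{(A)}, also $c^i\in H^2_N$.
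\end{prop}

\begin{proof}
Write $v=u^{i-1}$. In this proof the constants may depend on $k$ and on the previous step, but not on the truncation level $L$ below.

\smallskip\noindent\emph{Step 1. A fixed point.}
We seek $n^i=e^cw$. Let $T(r)=\min\{r_+,L\}$. Given $\tilde w,\tilde c\in L^2$ with $0\le\tilde c\le A$, the Lax--Milgram theorem gives first $c\in H^1$ and then $w\in H^1$ such that, for all $\phi\in H^1$,
\begin{align}
\int\Big(\frac ck+(e^{\tilde c}T(\tilde w))^sc+v\cdot\nabla c\Big)\phi+\int\nabla c\cdot\nabla\phi&=\frac1k\int c^{i-1}\phi,\label{fp1}\\
\frac1k\int e^cw\phi+\int e^c\nabla w\cdot\nabla\phi&=\int e^cT(\tilde w)\,v\cdot\nabla\phi+\frac1k\int n^{i-1}\phi .\label{fp2}
\end{align}
Here $0\le c\le A$, as one sees by testing \eqref{fp1} with $\min\{c,0\}$ and $(c-A)_+$. The map $(\tilde w,\tilde c)\mapsto(w,c)$ has bounded range in $H^1\times H^1$. It is continuous in $L^2\times L^2$, by dominated convergence of the coefficients and uniqueness for the linear problems. Schauder's theorem gives a fixed point. Testing \eqref{fp2} with $\min\{w,0\}$ and with $1$ shows that $w\ge0$ and $\int e^cw=M$.

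\smallskip\noindent\emph{Step 2. Upper bound.}
For $\ell\ge\norm{n^{i-1}}_\infty$ put $y=(w-\ell)_+$ and $m(\ell)=|\{w>\ell\}|\le M/\ell$. Since $e^cw-n^{i-1}\ge y$ on $\{y>0\}$, testing \eqref{fp2} with $y$ gives
\[
\norm{y}_{H^1}^2\le C\int(y+\ell)|v||\nabla y|\le C\big(\norm{y}_6\,m(\ell)^{1/6}+\ell\,m(\ell)^{1/3}\big)\norm{v}_6\norm{\nabla y}_2 .
\]
For large $\ell$ the first term on the right is absorbed, and
\begin{equation}\label{dg}
\norm{y}_6\le C\ell\,m(\ell)^{1/3}.
\end{equation}
For $m_j=m((2-2^{-j})\ell_*)$, Chebyshev's inequality now gives $m_{j+1}\le C\,64^jm_j^2$. If $\ell_*$ is large, then $m_0\le1/(64C)$, and $m_j\le64^{-j}m_0$ by induction. Hence $w\le2\ell_*$, with $\ell_*$ independent of $L$. We choose $L>2\ell_*$, so that $T(w)=w$.

\smallskip\noindent\emph{Step 3. Lower bound.}
For $0<\ell\le\delta e^{-A}/2$ put $y=(\ell-w)_+$ and $m(\ell)=|\{w<\ell\}|$. Testing \eqref{fp2} with $y$ gives
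\[
\norm{\nabla y}_2^2+\frac\delta{2k}\int y\le C\ell\,m(\ell)^{1/3}\norm{v}_6\norm{\nabla y}_2 .
\]
Thus $\norm{\nabla y}_2^2+\int y\le C\ell^2m(\ell)^{2/3}$. This implies $m(\ell/2)\le C\ell$. As $y\le\delta$, it also implies \eqref{dg}. The same iteration, with levels $(1+2^{-j})\ell_*$ and $\ell_*$ small, gives $w\ge\ell_*>0$.

\smallskip\noindent\emph{Step 4. Conclusion.}
Set $n^i=e^cw$ and $c^i=c$. Since $e^c\nabla w=\nabla n^i-n^i\nabla c^i$, the first two equations of \eqref{scheme} hold. The third is solved by the Lax--Milgram theorem. The tests of Step 1 give the mass identity and the bounds on $c^i$ for any solution.

In case (A), the map $c\mapsto(k^{-1}+(n^i)^s)c+v\cdot\nabla c-\Delta c$ from $H^2_N$ to $L^2$ is a compact perturbation of an isomorphism, because $v\in L^6$ and $H^2$ embeds compactly in $W^{1,3}$. It is injective, hence onto. Uniqueness in $H^1$ gives $c^i\in H^2_N$.
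\end{proof}

\section{First uniform $k$-estimates and energy inequalities}\label{s5}

We often drop the index $i$ and write $v=u^{i-1}$. We repeatedly use that $\dt F(y^i)\le F'(y^i)\cdot\dt y^i$ for convex $F$. For $p>0$ set
\[
G_p=\norm{\nabla n^{p/2}}_2^2+\int n^p|\nabla c|^2 .
\]

\begin{lemma}\label{basic}
For $i\ge1$,
\begin{gather}
\dt\norm{c^i}_2^2+2\int\big(|\nabla c^i|^2+(n^i)^s(c^i)^2\big)\le0,\label{cL2}\\
\dt\norm{u^i}_2^2+\frac1k\norm{u^i-u^{i-1}}_2^2+\norm{\nabla u^i}_2^2\le C\norm{n^i-\bar n}_{6/5}^2 .\label{uL2}
\end{gather}
For each $\delta\in(0,1]$, with the second integrand set to zero where $c_k=0$,
\begin{equation}\label{cbasic}
\iint\big(n_k^sc_k+c_k^{\delta-1}|\nabla c_k|^2\big)\le C(\delta).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{cL2} and \eqref{uL2}, test with $c^i$ and $u^i$, and use $\int\nabla\Phi\cdot u^i=0$ and $V\subset L^6$. For \eqref{cbasic}, test the second equation with $1$ and with $(c^i+\eps)^\delta$, sum in $i$, and let $\eps\to0$.
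\end{proof}

The next lemma uses neither the regularity of the domain nor any bound on the fluid.

\begin{lemma}\label{concave}
Let $0<p<1$.
\begin{enumerate}
\item[(i)] If $A\sqrt p<\pi$, then $\int_0^\infty G_p\,dt+\iint n_k^{s+p}c_k\le C$.
\item[(ii)] If $A\sqrt p<2\pi$, $p>1/3$ and $s<2/3$, then $\int_t^{t+1}G_p\le C$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega>\sqrt p/2$ and $\vartheta$ be such that $\psi(c)=\cos(\omega c+\vartheta)$ is positive on $[0,A]$. The function $F(n,c)=n^p\psi(c)^{1-p}$ is concave, because $\psi$ is concave and $x^py^{1-p}$ is concave and increasing. Also $0\le\int F(n^i,c^i)\le C$ for $i\ge0$, by conservation of mass.

Put $\ell=\psi'/\psi$ and $Z=\nabla n/n-\ell\nabla c$. Since $\ell'=-\omega^2-\ell^2$,
\[
\nabla F_n=-p(1-p)\frac Fn\,Z,\qquad \nabla F_c=(1-p)F\,(p\ell Z-\omega^2\nabla c).
\]
Test the first two equations with $F_n$ and $F_c$. The convective terms add up to $\int v\cdot\nabla F=0$, so
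\begin{align*}
\dt\int F&\ge-\int\nabla F_n\cdot(\nabla n-n\nabla c)-\int\nabla F_c\cdot\nabla c-\int F_c\,n^sc\\
&=(1-p)\int F\Big(p\big|Z-\tfrac12\nabla c\big|^2+\big(\omega^2-\tfrac p4\big)|\nabla c|^2-\ell\,n^sc\Big)\\
&\ge\kappa G_p-(1-p)\int\ell F\,n^sc .
\end{align*}
In case (i), choose $\vartheta>0$ and $\omega$ with $\omega A+\vartheta<\pi/2$. Then $\ell\le-\kappa$ on $[0,A]$, and we sum in $i$.

In case (ii), choose $\omega A<\pi$ and $\vartheta=-\omega A/2$. The last integral is bounded in absolute value by $C\int n^{p+s}$. Since $s<2/3$, Young's inequality and Lemma \ref{GN} bound this by $\eps G_p+C_\eps$. Sum over the steps that meet $(t,t+1)$.
\end{proof}

For the rest of this section we assume (A). Let $h^i=(I-k\Delta)^{-i}c^0$, with Neumann conditions. Then $\dt h^i=\Delta h^i$, and for $i\ge1$,
\begin{equation}\label{h}
0\le h^i\le A,\qquad \norm{\nabla h^i}_\infty^2\le C(1+t_i^{-1}),\qquad \norm{\Delta h^i}_2\le Ct_i^{-1}.
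\end{equation}
The first two bounds follow from Lemma \ref{domain}(iii) and the formula
\[
h^i=\int_0^\infty\frac{\theta^{i-1}e^{-\theta}}{(i-1)!}\,e^{k\theta\Delta}c^0\,d\theta ,
\]
because the mean of $\theta^{-1/2}$ under this probability density is at most $Ci^{-1/2}$. The third follows from the spectral theorem. Define
\[
g=c-h,\qquad \rho=c+\frac1s,\qquad b=\frac{\nabla g}{\rho},\qquad \Psi(r)=s\int_1^r(r-\theta)\theta^{s-2}\,d\theta\ge0,
\]
\[
E_i=\int\Psi(n^i)+\frac12\int\rho^i|b^i|^2,\qquad
D_i=\norm{\nabla b^i}_2^2+\norm{\nabla(n^i)^{s/2}}_2^2+\int(n^i)^s|b^i|^2 .
\]
Note that $g^0=0$, $|g|\le A$ and $1/s\le\rho\le A+1/s$. For $i\ge1$ we have $g,c\in H^2_N\subset W^{1,6}$, so $b\in H^1$ and $b\cdot\eta=0$ on $\Gamma$. As in \cite{W12}, integration by parts gives $\int\rho|b|^2=-\int g\,\nabla\cdot b$ and $\int\rho|b|^4=-\int g\,\nabla\cdot(|b|^2b)$. Hence
\begin{equation}\label{b}
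\norm{b}_2^2\le C\norm{g}_2\norm{\nabla b}_2,\qquad \norm{b}_4^2\le C\norm{\nabla b}_2 .
\end{equation}

\begin{lemma}[Energy inequality]\label{energy}
For $i\ge1$,
\begin{equation}\label{en}
\dt E_i+\kappa D_i\le C\big(1+\norm{\nabla u^{i-1}}_2^2\big)+C\norm{\nabla h^i}_\infty^2\Big(\norm{u^{i-1}}_2^2+\int(n^i)^s\Big).
\end{equation}
If $c^0\in H^1$, the same holds with $h\equiv0$ in all the definitions.
\end{lemma}

\begin{proof}
Put $R=n^s\in H^1$. Testing the first equation with $\Psi'(n)$ gives
\begin{equation}\label{nen}
\dt\int\Psi(n)+\frac1s\int\frac{|\nabla R|^2}R\le\int\nabla R\cdot\nabla c .
\end{equation}
The function $(\xi,\rho)\mapsto|\xi|^2/(2\rho)$ is convex, and its gradient at $(\nabla g,\rho)$ is $(b,-\frac12|b|^2)$. Therefore
\[
\dt\,\frac12\int\rho|b|^2\le\int\Big(b\cdot\nabla\dt g-\frac12|b|^2\dt c\Big)=-\int\Big((\nabla\cdot b)\,\dt g+\frac12|b|^2\dt c\Big).
\]
We insert $\dt g=\Delta g-v\cdot\nabla c-Rc$ and $\dt c=\Delta c-v\cdot\nabla c-Rc$. The right side becomes $J_1+J_2+J_3$, where
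\begin{gather*}
J_1=-\int\Big((\nabla\cdot b)\Delta g+\frac12|b|^2\Delta c\Big),\\
J_2=\int\Big(\nabla\cdot b+\frac12|b|^2\Big)v\cdot\nabla c,\qquad
J_3=\int\Big(\nabla\cdot b+\frac12|b|^2\Big)Rc .
\end{gather*}
Below we sum over repeated indices, and we use
\[
\partial_{jl}g=\rho\,\partial_jb_l+b_l\,\partial_jc=\rho\,\partial_lb_j+b_j\,\partial_lc .
\]

\emph{Diffusion.} For $\xi=\sqrt\rho\,b\in H^1$, a direct expansion gives
\[
\partial_j\xi_l\,\partial_l\xi_j=\partial_jb_l\,\partial_{jl}g+\frac{(b\cdot\nabla c)^2}{4\rho},\qquad
(\nabla\cdot\xi)^2=(\nabla\cdot b)\Delta g+\frac{(b\cdot\nabla c)^2}{4\rho}.
\]
Moreover $\partial_jb_l\,\partial_{jl}g=\rho|\nabla b|^2+\frac12\nabla|b|^2\cdot\nabla c$. Lemma \ref{domain}(ii) and the Neumann condition for $c$ yield
\[
J_1\le-\int\rho|\nabla b|^2+C\int_\Gamma|b|^2 .
\]

\emph{Convection.} We have $b_j\partial_{jl}g=\frac12|b|^2\partial_lc+\frac12\partial_l(\rho|b|^2)$. Since $v\in V$,
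\[
\int(\nabla\cdot b)\,v\cdot\nabla g=-\int\rho\,b_jb_l\,\partial_jv_l-\frac12\int|b|^2\,v\cdot\nabla c .
\]
Using $\nabla c=\nabla g+\nabla h$, we obtain
\[
J_2=-\int\rho\,b_jb_l\,\partial_jv_l+\int(\nabla\cdot b)\,v\cdot\nabla h .
\]

\emph{Consumption.} Integrate by parts, and use $cb=\nabla c-\nabla h-b/s$ and $b\cdot\nabla c=\rho|b|^2+b\cdot\nabla h$. This gives
\[
J_3=-\int\nabla R\cdot\nabla c+\frac1s\int b\cdot\nabla R-\int\Big(\frac c2+\frac1s\Big)R|b|^2+\int(\nabla R-Rb)\cdot\nabla h .
\]

The first term of $J_3$ cancels the right side of \eqref{nen}. Since $|b\cdot\nabla R|\le\frac12R|b|^2+\frac12|\nabla R|^2/R$, we arrive at
\begin{multline*}
\dt E+\int\rho|\nabla b|^2+\frac1{2s}\int\frac{|\nabla R|^2}R+\frac12\int\rho R|b|^2\\
\le C\int_\Gamma|b|^2+C\norm{b}_4^2\norm{\nabla v}_2+\norm{\nabla h}_\infty\int\big(|\nabla\cdot b||v|+|\nabla R|+R|b|\big).
\end{multline*}
By the trace inequality and \eqref{b}, $\int_\Gamma|b|^2\le\eps\norm{\nabla b}_2^2+C_\eps$. The remaining terms are handled by \eqref{b} and Young's inequality, and $|\nabla R|^2/R=4|\nabla n^{s/2}|^2$. This proves \eqref{en}. The only properties of $h$ that were used are $\dt h=\Delta h$, the Neumann condition, $|g|\le A$ and $g^0\in H^1$. So the last assertion also follows.
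\end{proof}

\section{Energy $k$-estimates and passage to the limit as $k\to0$}\label{s6}

Let $N$ be the last index with $t_N\le2$, so that $t_N>1$. Put $\mu(t)=\min\{t,1\}$.

\subsection{Energy estimates}

\begin{prop}\label{key}
There are $q>2/3$ and $0\le\beta<3q-2$ such that
\begin{equation}\label{K}
\norm{u_k(t)}_2^2+\int_t^{t+1}\big(\mu^\beta G_q+\norm{\nabla u_k}_2^2\big)\le C\qquad\text{for all }t>0 .
\end{equation}
In case \textup{(B)} one can take $q<1$. In case \textup{(A)} one can take $q=s$, with $\beta<s$ if $1<s\le2$, and moreover
\begin{equation}\label{ED}
\mu(t)^\beta E(t)+\int_t^{t+1}\mu^\beta D\le C\qquad\text{for all }t>0 .
\end{equation}
\end{prop}

\begin{proof}
In case (B), take $\beta=0$ and $q>2/3$ so close to $2/3$ that Lemma \ref{concave} applies with $p=q$. The right side of \eqref{uL2} is at most $C(1+G_q)$, by Lemma \ref{GN}. Poincar\'e's inequality and Lemma \ref{gron} give \eqref{K}. From now on assume (A).

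\smallskip\noindent\emph{Step 1. Choice of exponents.}
Let $\sigma=s$ if $s>1$. If $s\le1$, let $\sigma>1$ be close to $1$. Then $\Psi(r)+r^s\le C(1+r^\sigma)$. By Lemma \ref{GN}, $\int n^\sigma\le C(1+D)^{\nu}$ with $\nu=3(\sigma-1)/(3s-1)<1$. Set $\gamma=1/(1-\nu)$. Young's inequality and \eqref{b} give, for every $\eps>0$ and $i\ge1$,
\begin{equation}\label{young}
\frac1{t_i}\int(n^i)^s\le\eps(1+D_i)+C_\eps t_i^{-\gamma},\qquad
\frac{E_i}{t_i}\le\eps(1+D_i)+C_\eps\big(t_i^{-\gamma}+t_i^{-2}\norm{g^i}_2^2\big).
\end{equation}
For $s>1$ we have $\gamma-1=3(s-1)/2$. For $s\le1$ we have $\gamma-1\ge3(\sigma-1)/2$, and $\gamma\to1$ as $\sigma\to1$. Since $s>2/3$, we can fix $\sigma$ and $\beta$ with
\begin{equation}\label{beta}
\gamma-1<\beta<3s-2,\qquad \beta>1\ \text{ if }s>1,\qquad \beta<s\ \text{ if }1<s\le2 .
\end{equation}
By \eqref{init} and $g^0=0$, we have $k^\beta E_0\le Ck^{\beta-3(\sigma-1)/2}\le C$.

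\smallskip\noindent\emph{Step 2. The initial layer.}
Define the finite quantities
\[
X=\sum_{i=1}^Nk\,t_i^\beta D_i,\qquad U=\max_{0\le i\le N}\norm{u^i}_2^2+\sum_{i=0}^Nk\norm{\nabla u^i}_2^2 .
\]
We shall use that $\sum_{i=1}^Nk\,t_i^a\le C(a)$ for $a>-1$. We first claim that
\begin{equation}\label{gsum}
\sum_{i=1}^Nk\,t_i^{\beta-2}\norm{g^i}_2^2\le C(1+U).
\end{equation}
For $s>1$ this holds because $\beta>1$ and $|g|\le A$. For $s\le1$, conservation of mass gives $\int n^s\le C$. Testing the equation for $g$ with $g$ then yields
\[
\frac12\dt\norm{g}_2^2+\norm{\nabla g}_2^2\le\int c\,v\cdot\nabla g+A^2\int n^s\le\norm{\nabla g}_2^2+C\big(1+\norm{v}_2^2\big).
\]
Since $g^0=0$, it follows that $\norm{g^i}_2^2\le Ct_i(1+U)$ for $i\le N$. As $\beta>0$, this proves \eqref{gsum}.

Multiply \eqref{en} by $k\,t_i^\beta$ and sum over $1\le i\le j$, where $j\le N$. We have
\[
\sum_{i=1}^jk\,t_i^\beta\dt E_i=t_j^\beta E_j-k^\beta E_0-\sum_{i=1}^{j-1}\big(t_{i+1}^\beta-t_i^\beta\big)E_i ,
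\]
and $t_{i+1}^\beta-t_i^\beta\le Ck\,t_i^{\beta-1}$ for $i\ge1$. With \eqref{h}, this gives
\[
t_j^\beta E_j+\kappa\sum_{i=1}^jk\,t_i^\beta D_i\le C(1+U)+C\sum_{i=1}^jk\,t_i^{\beta-1}\Big(E_i+\int(n^i)^s\Big).
\]
Apply \eqref{young} with $\eps$ small, and use $\beta-\gamma>-1$ and \eqref{gsum}. We obtain
\begin{equation}\label{XU}
\max_{1\le j\le N}t_j^\beta E_j+X\le C(1+U).
\end{equation}
On the other hand, \eqref{uL2}, \eqref{init}, Lemma \ref{GN} and H\"older's inequality give
\[
U\le C\sum_{i=1}^Nk(1+D_i)^{\frac1{3s-1}}\le C(1+X)^{\frac1{3s-1}}\Big(\sum_{i=1}^Nk\,t_i^{-\frac\beta{3s-2}}\Big)^{\frac{3s-2}{3s-1}} .
\]
The last sum is bounded because $\beta<3s-2$. Since $1/(3s-1)<1$, this estimate and \eqref{XU} bound $X$, $U$ and $\max_{j\le N} t_j^\beta E_j$ independently of $k$.

\smallskip\noindent\emph{Step 3. Large times.}
For $i>N$ we have $\norm{\nabla h^i}_\infty\le C$ and $\int(n^i)^s\le\eps D_i+C_\eps$. By Poincar\'e's inequality, \eqref{en} becomes
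\[
\dt E_i+\kappa D_i\le C_1\big(1+\norm{\nabla u^{i-1}}_2^2\big).
\]
Let $Y_i=E_i+(C_1+1)\norm{u^i}_2^2+C_1k\norm{\nabla u^i}_2^2$. The right side of \eqref{uL2} is at most $\eps D_i+C_\eps$, again because $s>2/3$. Hence
\begin{equation}\label{Y}
\dt Y_i+\frac\kappa2D_i+\norm{\nabla u^i}_2^2\le C .
\end{equation}
By Step 1 and \eqref{b}, $Y_i\le C(1+D_i+\norm{\nabla u^i}_2^2)$. By Step 2, $Y_N\le C$. Lemma \ref{gron} with $\lambda=0$ gives $Y_i\le C$ for all $i\ge N$. Summing \eqref{Y} over the steps that meet $(t,t+1)$, and recalling Step 2, we obtain \eqref{ED} and the velocity bounds in \eqref{K}.

Finally, $\nabla c=\rho b+\nabla h$, \eqref{h} and \eqref{young} give $G_s\le C(1+D_i+t_i^{-\gamma})$ on $I_i$. Since $\beta-\gamma>-1$, \eqref{K} follows.
\end{proof}

\subsection{Flux estimates}
The next lemma provides uniform integrability down to $t=0$.

\begin{lemma}\label{flux}
There are $\eps>0$ and $r>6/5$ such that
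\[
\int_t^{t+1}\Big(\norm{n_k}_r^{2+\eps}+\int n_k^{1+\eps}|\nabla c_k|+\int n_k^{s+\eps}c_k\Big)\le C\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
The third term is bounded by Lemma \ref{concave}(i) with $p=\eps$ small. By \eqref{K} and H\"older's inequality,
\begin{equation}\label{Ga}
\int_t^{t+1}(1+G_q)^a\le C\qquad\text{whenever }0<a<\frac1{1+\beta}.
\end{equation}
Since $\beta<3q-2$, this includes all $a$ close to $1/(3q-1)$. By Lemma \ref{GN}, $\norm{n}_r^{2+\eps}\le C(1+G_q)^a$ with $a=3(1-1/r)(2+\eps)/(3q-1)$. This exponent tends to $1/(3q-1)$ as $r\to6/5$ and $\eps\to0$, so the first term is bounded. For the second term there are three cases.

If $q\le1$, Lemma \ref{GN} gives
\[
\int n^{1+\eps}|\nabla c|\le G_q^{1/2}\Big(\int n^{2+2\eps-q}\Big)^{1/2}\le C(1+G_q)^{\frac{1+3\eps}{3q-1}},
\]
and \eqref{Ga} applies for small $\eps$.

If $1<q=s\le2$, let $\theta=(1+2\eps)/s$. For small $\eps$ we have $\theta<1$ and $\beta\theta<1$. Then
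\[
\int n^{1+\eps}|\nabla c|\le M^{1/2}\Big(\int n^{s\theta}|\nabla c|^2\Big)^{1/2}\le M^{1/2}\big(\mu^\beta G_s\big)^{\theta/2}\,\norm{\nabla c}_2^{1-\theta}\,\mu^{-\beta\theta/2}.
\]
Integrate in time, using H\"older's inequality with exponents $2/\theta$, $2/(1-\theta)$ and $2$, together with \eqref{K} and \eqref{cbasic}.

If $q=s>2$, take $\eps$ so small that $1-\delta:=(2+2\eps)/s<1$. Then
\[
n^{1+\eps}|\nabla c|\le(n^sc)^{1-\delta}+c^{\delta-1}|\nabla c|^2\quad\text{a.e.},
\]
and \eqref{cbasic} applies.
\end{proof}

\subsection{Exponential decay}
We prove Theorem \ref{main}(b). The rate $\lambda$ may decrease from line to line.

\smallskip\noindent\emph{The signal.}
Call a step good if $\norm{n^i}_{6/5}\le L$. By Lemma \ref{flux} we can fix $L$ so that good steps cover at least half of every unit time interval. In a good step, the set $B=\{n^i\ge\bar n/2\}$ satisfies $M/2\le\int_Bn^i\le L|B|^{1/6}$. So $|B|$ is bounded below, and Poincar\'e's inequality gives
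\[
\norm{c^i}_2^2\le C\Big(\norm{\nabla c^i}_2^2+\int_B(c^i)^2\Big)\le C\int\big(|\nabla c^i|^2+(n^i)^s(c^i)^2\big).
\]
By \eqref{cL2}, $\norm{c^i}_2^2$ never increases, and in each good step it is divided by at least $1+\kappa k\ge(1+\kappa)^k$. Using \eqref{cL2} once more,
\begin{equation}\label{cdec}
\norm{c_k(t)}_2^2+\int_t^\infty\norm{\nabla c_k}_2^2\le Ce^{-\lambda t}.
\end{equation}

\smallskip\noindent\emph{The cells.}
Let $y_i=\int(\sqrt{n^i}-\sqrt{\bar n})^2\le2M$. Testing the first equation with $1-\sqrt{\bar n/n^i}$ and using Young's and H\"older's inequalities, we get
\[
\dt y+\kappa\norm{\nabla n^{1/4}}_2^2\le C\int n^{1/2}|\nabla c|^2\le C\,G_q^{\frac1{2q}}\norm{\nabla c}_2^{2-\frac1q}.
\]
By \eqref{K} and \eqref{cdec}, the integral of the right side over $(t,t+1)$ is at most $Ce^{-\lambda t}$ for $t\ge1$. Let $m\le\sqrt{\bar n}$ be the mean value of $\sqrt n$. The embedding $W^{1,6/5}\subset L^2$ gives
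\begin{align*}
y=2|\Omega|\sqrt{\bar n}\,(\sqrt{\bar n}-m)&\le2|\Omega|(\bar n-m^2)=2\norm{\sqrt n-m}_2^2\\
&\le C\norm{\nabla\sqrt n}_{6/5}^2\le C\norm{n^{1/4}}_3^2\norm{\nabla n^{1/4}}_2^2\le C\norm{\nabla n^{1/4}}_2^2 .
\end{align*}
Lemma \ref{gron} with $j=N$ gives $y_i\le Ce^{-\lambda t_i}$. Since $\norm{n^i-\bar n}_1\le2\sqrt{My_i}$, the density decays as claimed.

\smallskip\noindent\emph{The fluid.}
Interpolate $L^{6/5}$ between $L^1$ and $L^r$. The decay just proved and Lemma \ref{flux} give $\int_t^{t+1}\norm{n_k-\bar n}_{6/5}^2\le Ce^{-\lambda t}$. Now \eqref{uL2}, Poincar\'e's inequality and Lemma \ref{gron} complete the proof of \eqref{decay}.

\subsection{Passing to the limit}
It remains to prove (c) and (d). Fix $0<\tau<T$. Subsequences are extracted by a diagonal argument and are not relabeled.

\smallskip\noindent\emph{Compactness.}
The gradients $\nabla n_k$ are bounded in $L^m((\tau,T)\times\Omega)$ for some $m>1$. Indeed, if $q\le2$, then $|\nabla n|=\frac2qn^{1-q/2}|\nabla n^{q/2}|$. Here $n_k$ is bounded in $L^{q+2/3}((\tau,T)\times\Omega)$ by \eqref{K} and Lemma \ref{GN}, and $q+2/3>2-q$. If $q>2$, then $|\nabla n|\le C(|\nabla n^{p/2}|+|\nabla n^{q/2}|)$, with $p$ as in Lemma \ref{concave}(i).

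By \eqref{K} and \eqref{init}, $\hat u_k$ is bounded in $L^2(0,T;L^6)$. With Lemma \ref{flux} and \eqref{cbasic}, it follows that
\begin{equation}\label{ui}
n_k\hat u_k,\quad n_k\nabla c_k,\quad n_k^sc_k\quad\text{are uniformly integrable on }(0,T)\times\Omega .
\end{equation}
For the last two, split into the regions $\{n_k\le L\}$ and $\{n_k>L\}$. On the first they are bounded in $L^2$. On the second their integrals are at most $C(T)L^{-\eps}$.

The scheme now bounds the total variation of $n_k$ on $(\tau,T)$ and of $c_k$ on $(0,T)$ in $(H^3)'$. It also bounds that of $u_k$ on $(0,T)$ in $V'$. We apply Lemma \ref{simon} with $(X,B)=(W^{1,1},L^1)$, $(H^1,L^2)$ and $(V,H)$. Using conservation of mass near $t=0$ and the bounds on $c_k$ and $u_k$, we obtain
\[
n_k\to n\ \text{ in }L^1((0,T)\times\Omega),\qquad c_k\to c,\quad u_k\to u\ \text{ in }L^2((0,T)\times\Omega),
\]
and a.e. Summing \eqref{uL2} gives $\int_0^T\norm{u_k-\hat u_k}_2^2\le C(T)k$, so $\hat u_k\to u$ in the same sense. Moreover $\nabla c_k$ and $\nabla u_k$ converge weakly in $L^2((0,T)\times\Omega)$, and $\nabla n_k$ converges weakly in $L^m((\tau,T)\times\Omega)$. The limit inherits the mass identity, the bounds in Definition \ref{def}, and \eqref{decay}. By \eqref{decay}, the convergence extends to the norms on $(0,\infty)$ stated in (c).

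\smallskip\noindent\emph{The equations.}
By \eqref{ui} and Vitali's theorem, $n_k\hat u_k\to nu$ and $n_k^sc_k\to n^sc$ in $L^1((0,T)\times\Omega)$. For each $L$,
\[
\min\{n_k,L\}\nabla c_k\rightharpoonup\min\{n,L\}\nabla c\quad\text{in }L^2((0,T)\times\Omega).
\]
The remainders $(n_k-L)_+\nabla c_k$ have $L^1$ norm at most $C(T)L^{-\eps}$. Weak lower semicontinuity and monotone convergence show that $n\nabla c\in L^1$, and then $n_k\nabla c_k\rightharpoonup n\nabla c$ in $L^1((0,T)\times\Omega)$. The products $c_k\hat u_k$ and $\hat u_k\otimes u_k$ converge strongly in $L^1$. For the time derivative we use
\[
\iint(\dt c_k)\,\chi=-\iint c_k\,\frac{\chi(t+k)-\chi(t)}k-\frac1k\int_0^k\!\!\int c^0\chi ,
\]
and likewise for $n_k$ and $u_k$. This gives the three identities of Definition \ref{def}.

\smallskip\noindent\emph{The initial density.}
For $\zeta\in C_c^\infty(\Omega)$, summing the first equation gives
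\[
\Big|\int\big(n_k(t)-n_k^0\big)\zeta\Big|\le C(\zeta)\int_0^{t+k}\!\!\int n_k\big(1+|\hat u_k|+|\nabla c_k|\big).
\]
By \eqref{ui}, the right side tends to zero as $t+k\to0$. Letting first $k\to0$ and then $t\to0$, we get $\operatorname{ess\,lim}_{t\to0}\int n(t)\zeta=\int\zeta\,dn^0$. Since $\int n(t)=n^0(\Omega)$, no mass escapes to the boundary, and the limit extends to all $\zeta\in C(\overline\Omega)$. This proves (c).

\smallskip\noindent\emph{Regularity in case \textup{(A)}.}
Use $\nabla c=\rho b+\nabla h$ and $\partial_{jl}g=\rho\,\partial_jb_l+b_l\,\partial_jc$, together with \eqref{h}, \eqref{b} and Lemma \ref{domain}(i). For $t_i\ge\tau$ they give
\[
\int(n^i)^s+\norm{c^i}_{H^1}^2\le C_\tau(1+E_i),\qquad G_s+\norm{c^i}_{H^2}^2+\norm{\nabla c^i}_4^4\le C_\tau(1+D_i).
\]
So \eqref{reg} follows from \eqref{ED} by lower semicontinuity.

If $s>1$, $c^0\in H^1$ and $n_k^0$ is bounded in $L^s$, use Lemma \ref{energy} with $h\equiv0$. Then $Y_0\le C$, and \eqref{Y} holds for all $i\ge1$. Step 3 of the proof of Proposition \ref{key} gives \eqref{ED} with $\beta=0$, and the last two inequalities hold for all $i\ge1$. Hence \eqref{reg} holds with $\tau=0$. This completes the proof of Theorem \ref{main}. \qed

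\end{document}
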